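\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{
\newenvironment{rep#1}[1]{
 \def\rep@title{#2 \ref{##1}}
 \begin{rep@theorem}}
 {\end{rep@theorem}}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newreptheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newreptheorem{cor}{Corollary}
\newtheorem*{MainLemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{question}{Question}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
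\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\parens}[1]{\left( #1 \right)}
\newcommand{\DefinedAs}{\mathrel{\mathop:}=}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title{Brooks' Theorem for Ore-degree via the graph polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta(G)$ be the largest value of $d(u)+d(v)$ over the edges $uv$ of a graph $G$. Kierstead and Rabern proved that graphs with $\theta\ge18$ and $\omega\le\frac\theta2$ are online $\floor{\frac\theta2}$-choosable. They expected this to hold for all $\theta\ge8$, with one nine-vertex graph $O_5$ as the only exception. We prove their conjecture in a stronger form: for $k\ge4$, a graph with $\theta\le2k+1$ has Alon--Tarsi number at most $k$ unless it contains $K_{k+1}$, or $k=4$ and it contains $O_5$. The main tool is a lemma that produces nonzero coefficients of the graph polynomial from an independent set of low vertices.
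\end{abstract}

\section{Introduction}

In \cite{KR}, Kierstead and Rabern extended a kernel argument of Kostochka and Yancey \cite{KY} to show that an independent set meeting many edges forces a reducible configuration for online list coloring. Their main application was a version of Brooks' Theorem for graphs of Ore-degree at least $18$. Our Main Lemma is a counterpart of theirs in which the graph polynomial takes the place of kernels. With the polynomial we can also add edges and identify vertices in a minimal counterexample, and this lets us reach every Ore-degree from $8$ on. We begin with notation.

Graphs are finite and loopless. Parallel edges are allowed and are counted in degrees. We write $|G|$ and $\size{G}$ for the numbers of vertices and edges of $G$. For $U\subseteq V(G)$, let $d_U(v)$ be the number of edges from $v$ to $U$. Blocks have at least two vertices, so an isolated vertex lies in no block. A \emph{Gallai tree} is a connected simple graph whose blocks are complete graphs and odd cycles. A \emph{clique forest} is a simple graph whose blocks are all complete.

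The \emph{graph polynomial} of $G$ is $P_G\DefinedAs\prod_{uv\in E(G)}(x_u-x_v)$, which is defined up to sign. We say that $G$ is \emph{$k$-AT} if some monomial with all exponents less than $k$ has a nonzero coefficient in $P_G$. The least such $k$ is the \emph{Alon--Tarsi number} of $G$. Alon and Tarsi \cite{AT} expressed these coefficients in terms of orientations and proved that $k$-AT graphs are $k$-choosable. Schauz \cite{Schauz2} proved that they are even online $k$-choosable, in the sense of \cite{Schauz1, Zhu}. Thus
\begin{equation}\label{Chain}
\text{$k$-AT}\ \Longrightarrow\ \text{online $k$-choosable}\ \Longrightarrow\ \text{$k$-choosable}\ \Longrightarrow\ \text{$k$-colorable}.
\end{equation}

\begin{defn}\label{Value}
Let $k\ge4$. Suppose $V(G)$ is partitioned into an independent set $H$ and a nonempty set $L$ of vertices of degree $k$, and that $G[L]$ is a clique forest. Let $I\subseteq L$ be independent. Call $y\in H$ \emph{special} if $y$ has exactly one neighbor in $I$, and this neighbor lies in a block of $G[L]$ that has $k-2$ vertices, each joined to $y$ by exactly one edge. Put
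\[
b_I(y)\DefinedAs\begin{cases}k-1&\text{if $y$ has no neighbor in $I$,}\\ 1&\text{if $y$ is special,}\\ 0&\text{otherwise,}\end{cases}
\qquad
\val(I)\DefinedAs\sum_{y\in H}b_I(y)+\sum_{v\in I}d_L(v)-|L|.
\]
\end{defn}

\begin{MainLemma}
Let $k$, $G$, $H$ and $L$ be as in Definition~\ref{Value}, and suppose every proper induced subgraph of $G$ is $k$-AT. If $\val(I)\ge0$ for some independent $I\subseteq L$, then $G$ is $k$-AT.
\end{MainLemma}

For example, taking $I=\emptyset$ shows that such a graph is $k$-AT as soon as $(k-1)|H|\ge|L|$. The corresponding fact for online list coloring is Lemma~3.1 of \cite{KR}. More generally, when the vertices of $H$ have degree $k+1$ and none is special, $\val(I)\ge0$ is the inequality in the Main Lemma of \cite{KR}, applied to the graph $G-(H\cap N(I))$ and the independent set $I\cup(H\sm N(I))$.

\begin{defn}
The \emph{Ore-degree} $\theta(G)$ is the maximum of $d(u)+d(v)$ over all edges $uv$ of $G$. The graph $O_5$ is built from $K_5-ab$ and a disjoint $K_4$ by joining two vertices of the $K_4$ to $a$ and the other two to $b$.
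\end{defn}

In $O_5$ the vertices $a$ and $b$ have degree $5$. The other seven have degree $4$, and each is adjacent to $a$ or $b$. So $\theta(O_5)=9$ and $\omega(O_5)=4$, while $\chi(O_5)=5$.

Kierstead and Kostochka \cite{KK} proved that graphs with $\theta\ge12$ and $\omega\le\frac\theta2$ are $\floor{\frac\theta2}$-colorable. Rabern \cite{Rabern} lowered the threshold to $10$, and Kostochka, Rabern and Stiebitz \cite{KRS} lowered it to $8$, where $O_5$ has to be excluded. For lists, the following was proved.

\begin{thm}[Kierstead and Rabern \cite{KR}]\label{Old}
If $\theta(G)\ge18$ and $\omega(G)\le\frac{\theta(G)}2$, then $G$ is online $\floor{\frac{\theta(G)}2}$-choosable.
\end{thm}

They conjectured that the result of \cite{KRS} carries over in full to list coloring and to online list coloring. The proof of Theorem~\ref{Old} relies on a lower bound for the number of edges in critical graphs \cite{KRedges}, and such bounds have since been improved \cite{CR, Rabern2, BCKX, Bradshaw}. In particular, Bradshaw, Choi, Kostochka and Xu \cite{BCKX} showed that, for $k\ge4$, a minimal non-$k$-choosable graph other than $K_{k+1}$ has average degree greater than $k+\ceil{\frac{(k+1)^2-7}{2k-5}}^{-1}$. Lemma~3.1 of \cite{KR} bounds the average degree of a minimal counterexample from above by $k+\frac1k$. These bounds conflict exactly when $k\ge6$, so together they give the list version for $\theta\ge12$. We know of no earlier improvement of Theorem~\ref{Old} for online list coloring. Our proof uses no lower bound on the number of edges.

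\begin{repthm}{OreAT}
Let $k\ge4$ and let $G$ be a graph with $\theta(G)\le2k+1$. Then $G$ is $k$-AT unless $G$ contains $K_{k+1}$, or $k=4$ and $G$ contains $O_5$.
\end{repthm}

\noindent By \eqref{Chain}, this proves the conjecture.

\begin{repcor}{OreOnline}
If $\theta(G)\ge8$ and $\omega(G)\le\frac{\theta(G)}2$, then $G$ is online $\floor{\frac{\theta(G)}2}$-choosable, and hence $\floor{\frac{\theta(G)}2}$-choosable, unless $\theta(G)=9$ and $G$ contains $O_5$.
\end{repcor}

The excluded subgraphs are not $k$-colorable. So for $k\ge4$ and $\theta\le2k+1$, the four properties in \eqref{Chain} are equivalent. We do not use the coloring theorem of \cite{KRS}, so we also get a new proof of it. The range of $k$ is best possible, since for $k=3$ there are infinitely many exceptions already for ordinary coloring. We discuss that case in the final section.

\section{Proving the Main Lemma}

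Fix $k\ge4$. A monomial is \emph{small} if all its exponents are less than $k$, and a rational polynomial \emph{survives} if it has a small monomial with nonzero coefficient. So $G$ is $k$-AT exactly when $P_G$ survives. The polynomials that do not survive form an ideal.

Let $C$ be a nonempty induced subgraph of $G$. For $v\in V(C)$, put
\[
p_v(t)\DefinedAs\prod_{vw\in E(G),\ w\notin V(C)}(t-x_w),\qquad\text{and put}\qquad \Phi_C\DefinedAs P_C\prod_{v\in V(C)}p_v(x_v).
\]
Then $P_G=\pm\Phi_CP_{G-C}$. Regard $\Phi_C$ as a polynomial in the variables of $C$ with coefficients in $S_C\DefinedAs\IQ[x_w:w\notin V(C)]$. Let $J_C$ be the ideal of $S_C$ generated by the coefficients of the small monomials.

\begin{lem}\label{Substitute}
For $F\in S_C$, the product $F\Phi_C$ survives if and only if $Fq$ survives for some $q\in J_C$.
\end{lem}
\begin{proof}
Since $F$ involves no variable of $C$, the product $F\Phi_C$ survives if and only if $Fq$ survives for one of the given generators $q$ of $J_C$. If no such $Fq$ survives, then no element of $FJ_C$ does.
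\end{proof}

So we may trade $C$ for any element of $J_C$, and we need to know which elements are available. The lists of size $d(v)$ from which a Gallai tree cannot be colored arise by giving each block a set of colors and each vertex the disjoint union of the sets of its blocks (see \cite{Borodin, ERT, KSW}). The next two lemmas are a version of this fact in which lists are replaced by monic polynomials over a ring.

Let $R$ be a commutative $\IQ$-algebra. Given monic polynomials $g_v\in R[t]$, each polynomial in the $x_v$ has a unique \emph{remainder} modulo the ideal $(g_v(x_v))_v$, whose degree in each $x_v$ is less than $\deg g_v$. Each step of the division replaces a term by terms of smaller total degree.

\begin{lem}\label{OneBlock}
Let $B$ be an odd cycle or a complete graph with $|B|\ge2$, and let $g_v\in R[t]$ be monic of degree $d_B(v)$ for each $v\in V(B)$. If $P_B\in(g_v(x_v))_v$, then all the $g_v$ are equal. When $B$ is complete, the converse also holds.
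\end{lem}
\begin{proof}
Put $n\DefinedAs|B|$. First suppose $B$ is complete, and write $g_i=t^{n-1}+\sum_{s<n-1}g_{i,s}t^s$. Then $P_B$ is a Vandermonde determinant, and each of its terms has the exponents $0,1,\ldots,n-1$ in some order. We get the remainder by replacing the one factor $x_i^{n-1}$ in each term by $-\sum_sg_{i,s}x_i^s$. In each resulting monomial two variables $x_i,x_j$ have the same exponent $s$, and the other exponents are the elements of $\set{0,\ldots,n-2}\sm\set{s}$. Every monomial of this form comes from exactly two terms, and these have opposite signs. So its coefficient is $\pm(g_{i,s}-g_{j,s})$. This proves both directions.

Now suppose $B$ is an odd cycle with vertex set $\IZ_n$. Write $P_B=\prod_i(x_i-x_{i+1})$ and $g_i=t^2+a_it+b_i$. The only possible squarefree monomial of $P_B$ has coefficient $1+(-1)^n=0$. The terms containing exactly one square are
\[
(-1)^s\,x_{i+s}^2\prod_{l\ne i,\,i+s}x_l\qquad(i\in\IZ_n,\ 1\le s\le n-1).
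\]
Terms with two or more squares have remainders of degree at most $n-2$. So the coefficient of $\prod_{l\ne i}x_l$ in the remainder gives $\sum_{s=1}^{n-1}(-1)^sa_{i+s}=0$. Adding these equations for $i$ and $i+1$ yields $a_i=a_{i+1}$.

Translating all variables by the same element of $R$ fixes $P_B$, so we may now assume that every $a_i$ is $0$. Then terms with two or more squares have remainders of degree at most $n-4$. The coefficient of $\prod_{l\ne i,i+s}x_l$ in the remainder is $-(-1)^sb_{i+s}-(-1)^{n-s}b_i$. As $n$ is odd, $b_{i+s}=b_i$.
\end{proof}

Let $T$ be a connected graph and $v\in V(T)$. Order $V(T)$ starting with $v$ so that every other vertex has an earlier neighbor, and let $m_w$ count the edges from $w$ to later vertices. Then $m_v=d_T(v)$, and $m_w<d_T(w)$ for $w\ne v$. The monomial $\prod_wx_w^{m_w}$ is the lexicographically leading monomial of $P_T$, so its coefficient is $\pm1$. We call it a \emph{monomial rooted at $v$}.

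\begin{lem}\label{ManyBlocks}
Let $T$ be a Gallai tree, and let $g_v\in R[t]$ be monic of degree $d_T(v)$ for each $v\in V(T)$. If $P_T\in(g_v(x_v))_v$, then there are monic polynomials $c_B\in R[t]$ of degree $\Delta(B)$, one for each block $B$, such that $g_v=\prod_{B\ni v}c_B$ for all $v$.
\end{lem}
\begin{proof}
We use induction on the number of blocks. The case $|T|=1$ is trivial, and the case of one block is Lemma~\ref{OneBlock}. Otherwise $T=T_1\cup T_2$, where $T_1$ and $T_2$ are Gallai trees with fewer blocks that share only a cutvertex $v$.

Let $r_i$ be the remainder of $P_{T_i}$ modulo the $g_w(x_w)$ with $w\in V(T_i-v)$. Regard $r_i$ as a polynomial in these $x_w$ with coefficients in $R[x_v]$. All its coefficients have degree at most $d_{T_i}(v)$. A monomial of $P_{T_i}$ rooted at $v$ keeps its coefficient under the division. So some coefficient of $r_i$ is $\pm c_i(x_v)$, where $c_i$ is monic of degree $d_{T_i}(v)$.

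Now $\pm r_1r_2$ is the remainder of $P_T$ modulo the $g_w(x_w)$ with $w\ne v$. By hypothesis, $g_v(x_v)$ divides each of its coefficients, that is, each product of a coefficient of $r_1$ and a coefficient of $r_2$. In particular $g_v$ divides $c_1c_2$, and so $g_v=c_1c_2$. If $a$ is any coefficient of $r_1$, then $c_1c_2$ divides $ac_2$. Since $c_2$ is monic, $c_1$ divides $a$. Hence $T_1$ satisfies the hypothesis of the lemma with $c_1$ in place of $g_v$. Likewise $T_2$ satisfies it with $c_2$. Applying induction to both finishes the proof.
\end{proof}

\begin{lem}\label{Factor}
Let $C$ be an induced subgraph of $G$ that is a Gallai tree, and suppose $d_G(v)=k$ for all $v\in V(C)$. Then over $R\DefinedAs S_C/J_C$ there are monic polynomials $c_B$ of degree $\Delta(B)$, one for each block $B$ of $C$, such that
\[
p_v(t)\prod_{B\ni v}c_B(t)=t^k\qquad\text{for all }v\in V(C).
\]
\end{lem}
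\begin{proof}
We may assume $R\ne0$. Over $R$ we have $\Phi_C\in(x_v^k)_{v\in V(C)}$, by the definition of $J_C$. Fix $v$, and let $\prod_wx_w^{m_w}$ be a monomial of $P_C$ rooted at $v$. For $w\ne v$ put $e_w\DefinedAs m_w+\deg p_w$. As $\deg p_w=k-d_C(w)$, we have $e_w<k$.

Consider the coefficient of $\prod_{w\ne v}x_w^{e_w}$ in $P_C\prod_{w\ne v}p_w(x_w)$. It is a polynomial in $x_v$ of degree at most $d_C(v)$. Comparing terms of largest total degree shows that its coefficient of $x_v^{d_C(v)}$ is $\pm1$. So it equals $\pm g_v(x_v)$, where $g_v$ is monic of degree $d_C(v)$. The corresponding coefficient of $\Phi_C$ is $\pm p_v(x_v)g_v(x_v)$, and it is divisible by $x_v^k$. Since $p_vg_v$ is monic of degree $k$, we get $p_vg_v=t^k$.

Let $r$ be the remainder of $P_C$ modulo $(g_v(x_v))_v$. Both $\Phi_C$ and $(P_C-r)\prod_vp_v(x_v)$ lie in $(x_v^k)_v$, and hence so does $r\prod_vp_v(x_v)$. This last polynomial has degree less than $k$ in each variable, so it is $0$. The $p_v$ are monic, so $r=0$. Now apply Lemma~\ref{ManyBlocks}.
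\end{proof}

Next we multiply fractional powers of these identities to find elements of $J_C$ whose relevant coefficients are positive. The exponents come from the following lemma.

\begin{lem}\label{Weights}
Let $I$ be an independent set in a clique forest $F$. There is $\pi\colon V(F)\to\IQ$ such that $-1<\pi(v)<0$ for $v\in I$ and $0<\pi(v)<1$ for $v\notin I$, and such that each block $B$ satisfies
\[
\sum_{v\in V(B)}\pi(v)=\begin{cases}0&\text{if $B$ meets $I$,}\\1&\text{otherwise.}\end{cases}
\]
\end{lem}
\begin{proof}
In each component, give one vertex the value $\pm\frac12$ of the required sign. Then treat the blocks in an order in which each block $B$ has exactly one vertex $v$ whose value is already set. Note that $B$ has at most one vertex in $I$. If it has none, divide $1-\pi(v)$ equally among the other vertices of $B$. If $v\in I$, divide $-\pi(v)$ equally among them. If $B$ contains $a\in I$ with $a\ne v$, give the vertices of $B-v-a$ positive values so small that the sum over $B-a$ is less than $1$, and let $\pi(a)$ be minus this sum.
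\end{proof}

\begin{proof}[Proof of Main Lemma]
Take $\pi$ from Lemma~\ref{Weights} for $G[L]$ and $I$. For a component $T$ of $G[L]$ and $y\in H$, let $\pi_T(y)$ be the sum of $\pi(v)$ over all edges $vy$ with $v\in V(T)$. Put
\[
n_T\DefinedAs1+\sum_{B\cap I=\emptyset}(|B|-1)=|T|-\sum_{v\in I\cap V(T)}d_L(v),
\]
where the first sum runs over blocks of $T$. The equality holds because the sum of $|B|-1$ over all blocks of $T$ is $|T|-1$, and each block has at most one vertex in $I$.

Apply Lemma~\ref{Factor} to $T$, and put $c_B^*(u)\DefinedAs u^{|B|-1}c_B(1/u)$. This is a polynomial of degree at most $|B|-1$ with constant term $1$. For each $v\in V(T)$ we have, modulo $J_T$,
\[
\prod_{vy\in E(G),\ y\in H}(1-x_yu)^{-1}=\prod_{B\ni v}c_B^*(u)
\]
as power series in $u$. Raise this to the power $\pi(v)$ and multiply over $v\in V(T)$. We get
\[
\prod_{y\in H}(1-x_yu)^{-\pi_T(y)}=\prod_{B\cap I=\emptyset}c_B^*(u)\pmod{J_T}.
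\]
The right side has degree less than $n_T$. So the coefficient of $u^{n_T}$ on the left belongs to $J_T$. It is the homogeneous polynomial
\begin{equation}\label{qT}
q_T\DefinedAs\sum_{m}\ \prod_{y\in H}\binom{\pi_T(y)+m_y-1}{m_y}x_y^{m_y},
\end{equation}
where $m$ ranges over the vectors of nonnegative integers with $\sum_ym_y=n_T$.

Put $X_0\DefinedAs\set{y\in H:b_I(y)>0}$. If $y\in H$ has no neighbor in $I$, then $\pi_T(y)>0$ for every component $T$ containing a neighbor of $y$. If $y$ is special, then its $k-2$ edges to the block in Definition~\ref{Value} contribute $0$ in total, and each of its other edges contributes a positive amount. So for every $y\in X_0$,
\begin{equation}\label{Unused}
\parbox{0.85\textwidth}{all $\pi_T(y)$ are nonnegative, and at most $k-1-b_I(y)$ edges join $y$ to components $T$ with $\pi_T(y)=0$.}
\end{equation}

For $X\subseteq X_0$, let $\T(X)$ be the set of components $T$ with $\pi_T(y)>0$ for some $y\in X$. Write $b(X)\DefinedAs\sum_{y\in X}b_I(y)$ and, for a set $\T$ of components, $n(\T)\DefinedAs\sum_{T\in\T}n_T$. Since $\val(I)\ge0$, the sum of all the $n_T$ is at most $b(X_0)$. This sum is positive, so $X_0\ne\emptyset$. As in \cite{KR}, we pass to a minimal set: choose a minimal nonempty $X\subseteq X_0$ with $n(\T(X))\le b(X)$.

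Let $\T\subseteq\T(X)$ be nonempty, and let $Y$ be the set of $y\in X$ with $\pi_T(y)>0$ for some $T\in\T$. We claim that $n(\T)\le b(Y)$. This is clear if $Y=X$. Otherwise $X\sm Y$ is a nonempty proper subset of $X$, so $n(\T(X\sm Y))>b(X\sm Y)$. Since $\T(X\sm Y)$ is disjoint from $\T$, the claim follows. By Hall's Theorem, each $T\in\T(X)$ can distribute $n_T$ tokens among the $y\in X$ with $\pi_T(y)>0$ so that each $y$ gets at most $b_I(y)$ tokens in all.

Let $\bar q_T$ be the result of setting $x_y=0$ in $q_T$ for all $y\notin X$. By \eqref{qT} and \eqref{Unused}, $\bar q_T$ has nonnegative coefficients, and it contains every monomial of degree $n_T$ in the variables $x_y$ with $y\in X$ and $\pi_T(y)>0$. So nothing cancels in $\prod_{T\in\T(X)}\bar q_T$, and this product contains a monomial in which each $x_y$ has exponent at most $b_I(y)$.

Form $W$ from $G$ by deleting $X$ and the components in $\T(X)$. Let $D$ be the product of $x_y-x_w$ over the edges $yw$ with $y\in X$ and $w\in V(W)$. Then $P_G=\pm P_WD\prod_{T\in\T(X)}\Phi_T$. Apply Lemma~\ref{Substitute} to each $T\in\T(X)$ in turn. It then suffices to show that $P_WD\prod_{T\in\T(X)}q_T$ survives. The terms of this polynomial that have the largest total degree in the variables of $X$ sum to
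\[
P_W\cdot\prod_{y\in X}x_y^{d_{V(W)}(y)}\prod_{T\in\T(X)}\bar q_T.
\]
Here $P_W$ survives, as $W$ is a proper induced subgraph of $G$. The rest of the product involves only variables of $X$, and it survives because $d_{V(W)}(y)\le k-1-b_I(y)$ by \eqref{Unused}. The two parts have no variable in common, so their product survives.
\end{proof}

\section{Ore version of Brooks' Theorem for the Alon--Tarsi number}

Fix $k\ge4$. An \emph{obstruction} is a copy of $K_{k+1}$ or, if $k=4$, a copy of $O_5$. Until the proof of Theorem~\ref{OreAT}, let $G$ be a graph with the fewest vertices among those that have $d(u)+d(v)\le2k+1$ for every edge $uv$, contain no obstruction and are not $k$-AT. Every proper induced subgraph of $G$ is then $k$-AT. Vertices of degree $k$ in $G$ are \emph{low} and those of larger degree are \emph{high}. Let $L$ and $H$ be the sets of low and high vertices. We first show that $G[L]$ is a clique forest with some further properties, and then find a set $I$ to use in the Main Lemma.

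\begin{lem}[Hladk\'y, Kr\'al' and Schauz \cite{HKS}]\label{DegreeAT}
If $C$ is a connected simple graph that is not a Gallai tree, then $P_C$ contains a monomial in which each $x_v$ has exponent less than $d_C(v)$.
\end{lem}

\begin{lem}\label{Basic}
Every vertex of $G$ has degree $k$ or $k+1$, the set $H$ is independent, and each component of $G[L]$ is a Gallai tree.
\end{lem}
\begin{proof}
Suppose $C$ is a nonempty induced subgraph and $P_C$ contains a monomial $\prod x_v^{m_v}$ with $m_v+d_G(v)-d_C(v)<k$ for all $v$. Multiplying it by the leading terms of the $p_v(x_v)$ gives a small monomial of $\Phi_C$ whose coefficient is a nonzero constant. Then $1\in J_C$, so $P_G$ survives by Lemma~\ref{Substitute}, a contradiction.

Taking $|C|=1$ shows $\delta(G)\ge k$, and the first two claims follow from the bound on $d(u)+d(v)$. Two low vertices $u,v$ are not joined by $r\ge2$ edges, since $(x_u-x_v)^r$ contains $x_u^{r-1}x_v$. The last claim now follows from Lemma~\ref{DegreeAT}.
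\end{proof}

In particular, $L\ne\emptyset$, and if a $2$-connected subgraph of $G[L]$ contains a triangle, then its vertices are pairwise adjacent.

The next reduction undoes an Ore composition with $K_{k+1}$, as the diamond contractions in \cite{KR} do for three colors. It is the source of the exception $O_5$.

\begin{lem}\label{NoDiamond}
$G$ does not contain $K_{k+1}$ minus an edge.
\end{lem}
\begin{proof}
Suppose $Q$ is a clique on $k-1$ vertices, and $a,b$ are two more vertices adjacent to all of $Q$. Then $a$ and $b$ are nonadjacent. If some $y\in V(Q)$ is high, then $Q-y$, $a$ and $b$ form a $2$-connected subgraph of $G[L]$ with a triangle, which is impossible. So the vertices of $Q$ are low, and $p_v(t)=(t-x_a)(t-x_b)$ for each of them. By Lemma~\ref{Factor}, modulo $J_Q$ the series $(1-x_au)^{-1}(1-x_bu)^{-1}$ is a polynomial of degree at most $k-2$. Hence
\[
h\DefinedAs x_a^{k-1}+x_a^{k-2}x_b+\cdots+x_b^{k-1}\in J_Q.
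\]

Form $G'$ from $G-Q$ by identifying $a$ and $b$ to a vertex $z$ with variable $x_a$, keeping parallel edges. Since $(x_a-x_b)h=x_a^k-x_b^k$ does not survive, $hP_{G-Q}$ survives if and only if $hP_{G'}$ does. The coefficient of $x_b^{k-1}$ in $hP_{G'}$ is $P_{G'}$. So if $G'$ were $k$-AT, then $G$ would be too, by Lemma~\ref{Substitute}.

We have $d_{G'}(z)=d_G(a)+d_G(b)-2(k-1)\le4\le k$, and the other degrees are unchanged. So by minimality $G'$ contains an obstruction $O$, and $z\in V(O)$. As $\delta(O)=k$, we must have $k=4$ and $d_{G'}(z)=4$. Thus $a$ and $b$ are high, each has two edges not going to $Q$, and all neighbors of $z$ have degree $4$. In $O_5$ each vertex of degree $4$ has a neighbor of degree $5$, so $O=K_5$. But then $O-z$, $Q$, $a$ and $b$ form an $O_5$ in $G$, a contradiction.
\end{proof}

Lemma~\ref{NoDiamond} has the following consequence.
\begin{equation}\label{NewEdge}
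\parbox{0.85\textwidth}{If adding one edge to a subgraph of $G$ creates an obstruction, then this obstruction is an $O_5$, and the new edge lies in its copy of $K_5-ab$.}
\end{equation}

We now replace cliques by edges. Such replacements have been used for ordinary coloring \cite{KY} and for Alon--Tarsi orientations \cite{KRedges}. Call adjacent low vertices $v,v'$ \emph{twins} if they have $k-2$ common neighbors. Besides $vv'$ and one edge to each of these neighbors, each twin has one more edge, its \emph{spare edge}.

\begin{lem}\label{Twins}
Let $C$ be a clique of low vertices containing twins $v,v'$ whose spare edges $vw$ and $v'w'$ end at distinct vertices $w,w'\notin V(C)$. Then $G-C+ww'$ is not $k$-AT.
\end{lem}
\begin{proof}
We have $p_v=(t-x_w)p$ and $p_{v'}=(t-x_{w'})p$ for the same monic polynomial $p$. Lemma~\ref{Factor} gives $p_vc_C=t^k=p_{v'}c_C$ modulo $J_C$, so $x_w-x_{w'}\in J_C$. By Lemma~\ref{Substitute}, $(x_w-x_{w'})P_{G-C}$ does not survive.
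\end{proof}

If $K$ is a $K_k$ in $G[L]$, then any two of its vertices are twins, and their spare edges are the edges leaving $K$.

\begin{lem}\label{Distinct}
If $K$ is a $K_k$ in $G[L]$, then the $k$ edges leaving $K$ end at $k$ distinct vertices.
\end{lem}
\begin{proof}
Suppose two of them end at $y$. As $G$ has no $K_{k+1}$, one of them ends at some $w\ne y$, and $y$ is high by the remark after Lemma~\ref{Basic}. Put $G'\DefinedAs G-K+yw$. No vertex has larger degree in $G'$ than in $G$, and $d_{G'}(y)\le k$. So $\theta(G')\le2k+1$. By Lemma~\ref{Twins} and minimality, $G'$ contains an obstruction. By \eqref{NewEdge}, this is an $O_5$ with $yw$ in its copy of $K_5-ab$. Now $a$ and $b$ have degree $5$ in $G'$, so they are high and different from $y$. Hence $y$ is adjacent to both in $G'$, and to at least one of them in $G$. This contradicts the independence of $H$.
\end{proof}

\begin{lem}\label{AddEdge}
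Suppose $G'$ is obtained from a proper induced subgraph of $G$ by adding one edge that has a low end, and $d_{G'}(v)\le d_G(v)$ for all $v\in V(G')$. Then $G'$ is $k$-AT.
\end{lem}
\begin{proof}
Clearly $\theta(G')\le2k+1$, so it suffices to show that $G'$ has no obstruction. By \eqref{NewEdge}, an obstruction would be an $O_5$ whose $K_4$ lies in $G$ together with its four edges to $a$ and $b$. Then $a$ and $b$ are high, so this $K_4$ lies in $G[L]$, contrary to Lemma~\ref{Distinct}.
\end{proof}

For $i\in\set{0,1}$, put $L_i\DefinedAs\set{v\in L:d_H(v)=i}$.

\begin{lem}\label{Structure}
The following hold.
\begin{enumerate}
\item $G[L]$ is a clique forest.
\item Each $K_k$ in $G[L]$ is a component of $G[L]$, and its vertices lie in $L_1$.
\item If two adjacent vertices of $L_1$ have the same high neighbor, then the block of $G[L]$ containing them has at most $k-2$ vertices.
\end{enumerate}
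\end{lem}
\begin{proof}
For (1), suppose some block is an odd cycle $C=v_1v_2\cdots v_n$ with $n\ge5$. Put $G'\DefinedAs G-\set{v_4,\ldots,v_n}+v_1v_3$, and let $C'$ be the triangle $v_1v_2v_3$ in $G'$. Then $G'-C'=G-C$, and $p_{v_1},p_{v_2},p_{v_3}$ are the same for $C'$ as for $C$. By Lemma~\ref{Factor}, over $S_C/J_C$ there is a monic quadratic $c$ with $p_{v_i}c=t^k$ for all $i$. By the converse in Lemma~\ref{OneBlock}, $P_{C'}$ lies in the ideal generated by $c(x_{v_1})$, $c(x_{v_2})$ and $c(x_{v_3})$. So over this ring $\Phi_{C'}\in(x_{v_1}^k,x_{v_2}^k,x_{v_3}^k)$. That is, $J_{C'}\subseteq J_C$. By Lemma~\ref{AddEdge}, $G'$ is $k$-AT. Two applications of Lemma~\ref{Substitute} now show that $G$ is $k$-AT, a contradiction.

For (2), suppose a $K_k$ in $G[L]$, call it $K$, has a low neighbor $w\notin V(K)$. By Lemma~\ref{Distinct}, it has another neighbor $w'\notin V(K)$. Then Lemmas~\ref{Twins} and~\ref{AddEdge} contradict each other for $G-K+ww'$.

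For (3), let $v,v'$ be the two vertices, $y$ their high neighbor and $B$ their block. We have $|B|\le k$, and $|B|\ne k$ by Lemma~\ref{Distinct}. Suppose $|B|=k-1$. Then $v$ and $v'$ are twins, with $y$ and the other vertices of $B$ as common neighbors. Their spare edges end at low vertices $w,w'\notin V(B)$, and $w\ne w'$ because $B$ is a block. Again Lemmas~\ref{Twins} and~\ref{AddEdge} contradict each other, now for $G-\set{v,v'}+ww'$.
\end{proof}

So $G$ is as in Definition~\ref{Value}. We build $I$ greedily, using a potential $\Psi$ that bounds how much value is still needed. For the last step we use Shannon's Theorem \cite{Shannon}: the edges of a loopless multigraph with maximum degree $\Delta$ can be partitioned into $\floor{\frac32\Delta}$ matchings.

\begin{lem}\label{Greedy}
Some independent set $I\subseteq L$ has $\val(I)\ge0$.
\end{lem}
\begin{proof}
For $U\subseteq L_0\cup L_1$, put
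\[
\Psi(U)\DefinedAs\card{U\cap L_0}+\frac12\sum_{y\in H}\max\set{0,\ d_U(y)-k+3}.
\]
Deleting a vertex from $U$ lowers $\Psi$ by $1$ if the vertex is in $L_0$, and by at most $\frac12$ if it is in $L_1$. Call a pair $(I,U)$ \emph{good} if
\begin{enumerate}
\item[(a)] $I\subseteq L$ is independent and $U\subseteq(L_0\cup L_1)\sm I$;
\item[(b)] no vertex of $U$ has a neighbor in $I$, and no high vertex has neighbors in both $I$ and $U$; and
\item[(c)] $\val(I)+\Psi(U)\ge0$.
\end{enumerate}
Each low vertex outside $L_0\cup L_1$ has at least two edges to $H$. So
\[
|L|\le|L_0|+\sum_{y\in H}\parens{d_{L_1}(y)+\frac{k+1-d_{L_1}(y)}2},
\]
and hence
\[
\val(\emptyset)=(k-1)|H|-|L|\ge-|L_0|-\frac12\sum_{y\in H}\parens{d_{L_1}(y)-k+3}\ge-\Psi(L_0\cup L_1).
\]
Thus $(\emptyset,L_0\cup L_1)$ is good. Choose a good pair $(I,U)$ minimizing $|U|$. If $U=\emptyset$ we are done, so suppose not. Each change made below shrinks $U$ and preserves (a) and (b). By minimality, it must lower $\Psi$ by more than it raises $\val$.

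\medskip\noindent\textbf{Claim 1.} \emph{If $y\in H$ has a neighbor in $U$, then $d_U(y)\ge k-2$.}

Otherwise, deleting the neighbors of $y$ from $U$ does not change $\Psi$.

\medskip\noindent\textbf{Claim 2.} \emph{$U\subseteq L_1$.}

Suppose $U\cap L_0\ne\emptyset$. By Lemma~\ref{Structure}, $G[U\cap L_0]$ is a clique forest with no $K_k$. So it has a vertex $v$ of degree at most $k-2$. Add $v$ to $I$, and delete $v$ and its neighbors from $U$. This raises $\val$ by $k$ and lowers $\Psi$ by at most $1+(k-2)+2\cdot\frac12=k$, a contradiction.

\medskip
Next, let $y\in H$ have a neighbor in $U$, and let $S$ be a maximal independent subset of $N(y)\cap U$. Put
\[
s\DefinedAs|S|\qquad\text{and}\qquad\varepsilon\DefinedAs\sum_{v\in S}\parens{k-1-d_U(v)}\ge0.
\]
Add $S$ to $I$, and delete $N(y)\cup N(S)$ from $U$. The only high vertex with a neighbor in $S$ is $y$, and $b_I(y)=k-1$ by (b). So $\val$ rises by exactly
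\begin{equation}\label{Gain}
(k-1)(s-1)+b_{I\cup S}(y).
\end{equation}
By maximality, each of the $d_U(y)-s$ vertices of $(N(y)\cap U)\sm S$ has a neighbor in $S$. So at most $\sum_{v\in S}d_U(v)-(d_U(y)-s)$ of the deleted vertices lie outside $N(y)$. By Claims~1 and~2, $\Psi$ falls by at most
\begin{equation}\label{Loss}
\frac{d_U(y)-k+3}2+\frac{s(k-1)-\varepsilon-d_U(y)+s}2=\frac{k(s-1)+3-\varepsilon}2.
\end{equation}
As \eqref{Gain} is less than \eqref{Loss}, we conclude that
\begin{equation}\label{Stuck}
(k-2)(s-1)+\varepsilon+2b_{I\cup S}(y)\le2.
\end{equation}

\medskip\noindent\textbf{Claim 3.} \emph{Every component of $G[U]$ is a $K_k$.}

A component of the clique forest $G[U]$ has a vertex $v$ whose neighbors in $U$ are pairwise adjacent. If $d_U(v)=k-1$, then $v$ lies in a $K_k$ in $G[U]$, and this is the whole component by Lemma~\ref{Structure}(2). So suppose $d_U(v)\le k-2$. Let $y$ be the high neighbor of $v$, and choose $S$ above so that $v\in S$. Then $\varepsilon\ge1$, so \eqref{Stuck} forces $S=\set{v}$. By maximality of $S$, every other vertex of $N(y)\cap U$ is adjacent to $v$. Hence $N(y)\cap U$ is a clique, and by Claim~1 it has at least $k-2\ge2$ vertices. By Lemma~\ref{Structure}(3), it is a block of $G[L]$ with exactly $k-2$ vertices. Its vertices lie in $L_1$, so $y$ is special for $I\cup S$. Now $b_{I\cup S}(y)=1$, which contradicts \eqref{Stuck}.

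\medskip
Let $r$ be the number of components of $G[U]$, and let $y\in H$ have a neighbor in $U$. By Claim~3 and Lemma~\ref{Distinct}, the neighbors of $y$ in $U$ lie in distinct components. So $s=d_U(y)\ge k-2$, and \eqref{Stuck} gives $k=4$ and $d_U(y)=2$.

Form a multigraph whose vertices are the components of $G[U]$, with an edge for each such $y$ joining the two components that contain its neighbors. This multigraph is loopless and $4$-regular, so it has $2r$ edges, and $\Psi(U)=2r\cdot\frac12=r$. By Shannon's Theorem it has a matching with at least $\frac r3$ edges. For each $y$ in the matching, add both neighbors of $y$ in $U$ to $I$. The resulting set $I'$ is independent, and each $y$ raises $\val$ by $3+3-3=3$. Thus $\val(I')\ge\val(I)+r\ge0$. So $(I',\emptyset)$ is good, contradicting the choice of $(I,U)$.
\end{proof}

\begin{thm}\label{OreAT}
Let $k\ge4$ and let $G$ be a graph with $\theta(G)\le2k+1$. Then $G$ is $k$-AT unless $G$ contains $K_{k+1}$, or $k=4$ and $G$ contains $O_5$.
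\end{thm}
\begin{proof}
Suppose not, and let $G$ be a counterexample with the fewest vertices. By Lemmas~\ref{Basic}, \ref{Structure} and~\ref{Greedy}, the Main Lemma applies to $G$. So $G$ is $k$-AT, a contradiction.
\end{proof}

\begin{cor}\label{OreOnline}
If $\theta(G)\ge8$ and $\omega(G)\le\frac{\theta(G)}2$, then $G$ is online $\floor{\frac{\theta(G)}2}$-choosable, and hence $\floor{\frac{\theta(G)}2}$-choosable, unless $\theta(G)=9$ and $G$ contains $O_5$.
\end{cor}
\begin{proof}
Put $k\DefinedAs\floor{\frac{\theta(G)}2}$. Then $k\ge4$, $\theta(G)\le2k+1$ and $K_{k+1}\not\subseteq G$. If $k=4$ and $G$ contains $O_5$, then $\theta(G)=9$. Otherwise, apply Theorem~\ref{OreAT} and \eqref{Chain}.
\end{proof}

\section{Ore Brooks with three colors}

For $k=3$, no finite list of excluded subgraphs suffices, because there are infinitely many $4$-critical graphs with $\theta\le7$. Postle \cite{Postle} proved that they are exactly the graphs with $\theta\le7$ that can be built from copies of $K_4$ by Ore compositions. It still makes sense to ask whether the four properties in \eqref{Chain} are equivalent.

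\begin{question}
Is every $3$-colorable graph with $\theta\le7$ also $3$-AT?
\end{question}

We have not settled this, even with $3$-choosable in place of $3$-AT. Lemmas~\ref{Substitute}--\ref{Weights} remain true for $k=3$, but the proof of Lemma~\ref{Greedy} uses $k\ge4$ in an essential way when drawing conclusions from \eqref{Stuck}.

\end{document}
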